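\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pc}{{\rm pc}}
\newcommand{\pp}{{\rm pp}}

\title{Induced leaves and exact Ramsey-type results\\ for path covers and path partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove an analogue of the Gallai--Milgram theorem in which independent sets are replaced by the leaves of a connected induced subgraph.
Given a vertex $o$ of a connected graph, any set of vertices can be covered by paths starting at $o$ so that one can select a vertex from each path, all selected vertices being distinct leaves of one connected induced subgraph containing $o$.
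This gives a min--max formula for rooted path covers in every hereditary class.
For claw-free graphs we obtain exact unrooted results: in every hereditary class of claw-free graphs, the suprema of the path cover number and of the path partition number over connected members are unchanged if only line graphs of trees are considered.
This extends the theorem of Duffus, Gould and Jacobson from one path to any number of paths, and it solves a problem of Chiba and Furuya on path cover and path partition Ramsey numbers.
\end{abstract}

\noindent
{\it Key words and phrases.}
path cover number, path partition number, forbidden subgraph, claw-free graph, Dilworth's theorem, Ramsey number

\noindent
{\it AMS 2020 Mathematics Subject Classification.}
05C38, 05C55, 05C70.

\section{Introduction}\label{sec1}

Our graphs are finite and simple, and undefined terminology follows \cite{D}.
For a vertex $x$ of a graph $G$, we write $N_G(x)$ for its neighborhood and put $N_G[x]=N_G(x)\cup\{x\}$.
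A {\it leaf} is a vertex of degree one, and $L(G)$ is the line graph of $G$.
Paths and trails may consist of a single vertex.
For a family $\HH$ of graphs, $G$ is {\it $\HH$-free} if no induced subgraph of $G$ is isomorphic to a member of $\HH$; a $\{K_{1,3}\}$-free graph is {\it claw-free}.
We write $\HH_1\leq\HH_2$ if every member of $\HH_2$ contains an induced copy of a member of $\HH_1$.

The {\it path cover number} $\pc(G)$ is the least number of paths of $G$ whose union contains $V(G)$.
If the paths must be pairwise vertex-disjoint, the least number is the {\it path partition number} $\pp(G)$.
Chiba and Furuya~\cite{CF} introduced the {\it path cover Ramsey number} and the {\it path partition Ramsey number} of a family $\HH$, namely
\[
R^{\pc}(\HH)=1+\sup\pc(G)\quad\mbox{and}\quad R^{\pp}(\HH)=1+\sup\pp(G),
\]
where $G$ ranges over the connected $\HH$-free graphs and $\sup\emptyset=0$.

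Let $S(n_1,\ldots,n_k)$ be the tree consisting of $k$ paths, of lengths $n_1,\ldots,n_k$, with one common endvertex.
In the notation of \cite{CF},
\begin{itemize}
\item $K^*_p$ is the line graph of $S(2,\ldots,2)$, where $2$ occurs $p$ times, and
\item $F^{(1)}_{q,r}=S(1,q,r)$ and $F^{(2)}_{q,r}=L(S(2,q,r))$.
\end{itemize}
It is proved in \cite{CF} that, for a finite family $\HH$ of connected graphs, $R^{\pc}(\HH)$ is finite if and only if $\HH\leq\{K_{1,n},K^*_n,F^{(1)}_{n,n},F^{(2)}_{n,n}\}$ for some $n$.
A similar criterion is given there for $R^{\pp}(\HH)$.
The resulting bounds are iterated Ramsey numbers.
Our aim is to find the exact obstructions to covering a graph by a given number of paths.

The simplest obstruction is a large set of leaves, since a leaf cannot be an inner vertex of a path.
Our first main result, proved in Section~\ref{sec2}, shows that for paths with a prescribed starting vertex this is the only obstruction, up to taking induced subgraphs.

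\begin{thm}\label{main1}
Let $G$ be a connected graph, let $o\in V(G)$, and let $X$ be a nonempty subset of $V(G)\setminus\{o\}$.
Then there exist paths $Q_1,\ldots,Q_t$ starting at $o$ and distinct vertices $a_1,\ldots,a_t\in X$ such that the following hold:
\begin{enumerate}
\item[{\upshape(i)}] $X\subseteq V(Q_1)\cup\cdots\cup V(Q_t)$.
\item[{\upshape(ii)}] $a_i\in V(Q_j)$ if and only if $i=j$.
\item[{\upshape(iii)}] Some connected induced subgraph of $G$ contains $o$ and has all of $a_1,\ldots,a_t$ as leaves.
\end{enumerate}
\end{thm}

For a connected graph $G$ of order at least two, let $\pc(G,o)$ be the least number of paths starting at $o$ that cover $V(G)$.
Let $\ell(G)$ be the largest number of leaves of a connected induced subgraph of $G$.
Let $\ell(G,o)$ be the largest number of leaves other than $o$ of such a subgraph containing $o$.
A path contains at most two leaves, and a path starting at $o$ contains at most one leaf other than $o$.
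Hence the case $X=V(G)\setminus\{o\}$ of Theorem~\ref{main1} gives the following.

\begin{cor}\label{cor1}
\begin{enumerate}
\item[{\upshape(i)}] For a connected graph $G$ of order at least two and $o\in V(G)$, we have $\max\pc(G',o)=\ell(G,o)$, where $G'$ ranges over the connected induced subgraphs of $G$ of order at least two that contain $o$.
\item[{\upshape(ii)}] Let $\HH$ be any family of graphs such that $K_2$ is $\HH$-free, and let $\ell$ be the supremum of the numbers of leaves of connected $\HH$-free graphs.
Then $\lceil \ell/2\rceil+1\leq R^{\pc}(\HH)\leq \ell+1$.
\end{enumerate}
\end{cor}

Two classical theorems motivate this work.
The first is that of Gallai and Milgram~\cite{GM}, which gives a path partition together with an independent set meeting every path.
Independent sets do not detect whether a hereditary class has bounded path cover number, as long paths show.
Theorem~\ref{main1} has the same form, but its certificate does detect this.
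Its proof combines a depth-first search tree with the theorem of Dilworth~\cite{Di} and its matching formulation due to Fulkerson~\cite{Fu}.
Search trees were also combined with a duality theorem for acyclic digraphs, in a different way, in the recent proof of Linial's conjectures~\cite{Lin}.

The second is the theorem of Duffus, Gould and Jacobson~\cite{DGJ} that every connected $\{K_{1,3},K^*_3\}$-free graph has a Hamiltonian path.
Starting from it, Chiba and Furuya \cite[Problem~1]{CF} asked for the values of $R^{\pc}(\HH)$ and $R^{\pp}(\HH)$ when $\HH\leq\{K_{1,3},K^*_p,F^{(2)}_{q,r}\}$, $p\geq3$ and $q+r\geq4$.
Let $\LL$ be the class of line graphs of trees with at least one edge.
Equivalently, $\LL$ consists of the connected graphs in which every block is complete and every vertex lies in at most two blocks.
Our second main result is proved in Section~\ref{sec3}.

\begin{thm}\label{main2}
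Let $G$ be a connected claw-free graph of order at least two.
Then $G$ has induced subgraphs $B_1,B_2\in\LL$ such that $\pc(G)\leq\pc(B_1)$ and $\pp(G)\leq\pp(B_2)$.
Moreover, $\pc(G)\leq\lceil\ell(G)/2\rceil$.
\end{thm}

Thus, whenever $\HH\leq\{K_{1,3}\}$, both Ramsey numbers of $\HH$ are determined by the $\HH$-free members of $\LL$.
For these graphs, Lemmas~\ref{lem-pc} and~\ref{lem-pp} give formulas for $\pc$ and $\pp$.
Since a member of $\LL$ without a Hamiltonian path contains an induced $K^*_3$, the theorem of \cite{DGJ} is the case of one path.
In Section~\ref{sec4}, we evaluate both Ramsey numbers for the triples in the problem of Chiba and Furuya.

\begin{thm}\label{main3}
Let $p\geq3$, $1\leq q\leq r$ and $q+r\geq4$, and let $\HH=\{K_{1,3},K^*_p,F^{(2)}_{q,r}\}$.
Put $d=p-2$, $n=\max\{q,2\}+r$ and $h=\lfloor n/2\rfloor-2$.
Then the following hold:
\begin{enumerate}
\item[{\upshape(i)}] $R^{\pc}(\HH)=d^h+1$ if $n$ is even, and $R^{\pc}(\HH)=\lceil(d+1)d^h/2\rceil+1$ if $n$ is odd.
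\item[{\upshape(ii)}] If $p$ is odd, then $R^{\pp}(\HH)=R^{\pc}(\HH)$.
\item[{\upshape(iii)}] If $p$ is even and $g_h=\sum_{0\leq i\leq h/2}d^{h-2i}$, then
\[
R^{\pp}(\HH)=
\begin{cases}
g_h+2 & \mbox{if $q=r$ and $q$ is odd,}\\
g_h+1 & \mbox{in the other cases with $n$ even,}\\
\lfloor(d+1)g_h/2\rfloor+2 & \mbox{if $n$ is odd.}
\end{cases}
\]
\end{enumerate}
\end{thm}

For unrooted covers of graphs that contain claws, our results leave the factor of two in Corollary~\ref{cor1}(ii).
We have not been able to remove it, and we end this section with the corresponding question.

\begin{problem}
Does $\pc(G)\leq\lceil\ell(G)/2\rceil$ hold for every connected graph $G$ of order at least two?
\end{problem}

\section{Proof of Theorem~\ref{main1}}\label{sec2}

Fix a normal (depth-first search) spanning tree $T$ of $G$ with root $o$; see \cite[Section~1.5]{D}.
Let $uTv$ be the path of $T$ between $u$ and $v$, and write $u\leq v$ if $u$ lies on $oTv$.
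Normality means that the ends of every edge of $G$ are comparable under $\leq$.
In any rooted tree $T$, we let $v^-$ be the parent of $v$, and $T_v$ the subtree formed by $v$ and its descendants.

\subsection{An acyclic digraph on $X$}

For an acyclic digraph, the words {\it chain}, {\it antichain} and {\it width} refer to its reachability order.
We denote the width by $w(\cdot)$, and the empty digraph has width $0$.

We shall declare each $x\in X$ to be either {\it early} or {\it late}, and define vertices $f(x)$ and $s(x)$ accordingly.
\begin{itemize}
\item If $x$ is early, then $f(x)$ and $s(x)$ are the first and the second vertex of $N_G[x]$ on $oTx$.
These exist because $x^-,x\in N_G[x]$.
\item If $x$ is late, then $f(x)=x^-$ and $s(x)=x$.
\end{itemize}
In both cases $f(x)<s(x)\leq x$, $f(x)\in N_G(x)$ and $s(x)\in N_G[x]$.
So a path descending $T$ can leave the tree at $f(x)$, visit $x$, and continue from $s(x)$.

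For distinct vertices $x,y\in X$ whose status has been declared, write $x\to y$ if
\begin{enumerate}
\item[{\bf (D1)}] $s(x)\leq f(y)$, or
\item[{\bf (D2)}] $xy\in E(G)$, and either $s(x)<s(y)$, or $s(x)=s(y)$ and $x>y$.
\end{enumerate}
Then
\begin{align}
\mbox{$x\to y$ implies $s(x)\leq s(y)$, with equality only if $x>y$.}\label{eq-mono}
\end{align}
Hence these arcs form an acyclic digraph $D$.
If $xy\in E(G)$, then $x,y,s(x),s(y)$ lie on one path of $T$ starting at $o$, and so $x\to y$ or $y\to x$.

For $v\in V(G)$, let $U(v)=\{x\in X:s(x)>v\}$.
This set consists of proper descendants of $v$, and by (\ref{eq-mono}) no arc leaves it.
In particular, the reachability order of $D[U(v)]$ is the restriction of that of $D$.

We now declare the statuses, treating the vertices of $X$ in order of nonincreasing depth.
When $y$ is treated, the digraph $D[U(y)]$ is already known.
Let $D_y$ be the digraph on $U(y)\cup\{y\}$ that would result if $y$ were late.
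\begin{quote}
Declare $y$ late if $w(D_y)=w(D[U(y)])$, and early otherwise.
\end{quote}
This completes the definition of $D$.
Put $t=w(D)$.

\subsection{Finding the leaves}

\begin{lem}\label{lem-early}
The digraph $D$ has an antichain consisting of $t$ early vertices.
\end{lem}

\begin{proof}
If $y<y'$ are both late, then $y\to y'$ by (D1).
So the subtrees $T_y$, for the late vertices $y$ of an antichain, are pairwise disjoint.
Choose an antichain $A$ of size $t$ for which the total order of these subtrees is minimum, and suppose that some $y\in A$ is late.

Let $z\in A\setminus(U(y)\cup\{y\})$.
If $s(z)<y$, then $z\to y$ by (D1).
If $s(z)=y$, then $zy\in E(G)$ and $z>y$, so $z\to y$ by (D2).
Both are impossible, and $z\notin U(y)$.
Thus $s(z)$ is incomparable with $y$ in $T$, and hence with $s(x)$ for every $x\in U(y)$.
By (\ref{eq-mono}), there is no directed path between $z$ and $U(y)$ in either direction.

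Since $y$ is late, $|A\cap(U(y)\cup\{y\})|\leq w(D_y)=w(D[U(y)])$.
Replace this part of $A$ by a maximum antichain of $D[U(y)]$.
We obtain an antichain of size $t$ in which the subtrees of the new late vertices lie in $T_y-y$.
This contradicts the choice of $A$.
\end{proof}

Fix an antichain $A$ as in Lemma~\ref{lem-early}.

\begin{lem}\label{lem-leaves}
Some connected induced subgraph of $G$ contains $o$ and has all vertices of $A$ as leaves.
\end{lem}

\begin{proof}
Let $Z=\bigcup_{a\in A}V(oTf(a))$.
Then $Z$ contains $o$ and is closed under taking ancestors.
Let $a\in A$.
Since $f(a)<s(a)$ and $A$ is an antichain, (D1) gives $s(a)\notin Z$.
Hence $Z$ contains no descendant of $s(a)$, and in particular $a\notin Z$.
By normality, a neighbor of $a$ in $Z$ is therefore a proper ancestor of $s(a)$.
Since $a$ is early, $f(a)$ is the only such neighbor.
Finally, $A$ is independent in $G$, because adjacent vertices of $X$ are joined by an arc.
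Thus $G[Z\cup A]$ is the desired subgraph.
\end{proof}

\subsection{Finding the paths}

A directed path of $D$ naturally gives a walk in $G$, but this walk might visit an early vertex for a second time while descending $T$.
We prevent this by choosing the chains carefully.

\begin{lem}\label{lem-chains}
There is a partition $\CC$ of $X$ into $t$ chains of $D$ such that, for every $v\in V(G)$, exactly $w(D[U(v)])$ of them meet $U(v)$.
\end{lem}

\begin{proof}
Consider the bipartite graph with sides $X$ and $\{x':x\in X\}$, in which $xy'$ is an edge when $x\neq y$ and $y$ is reachable from $x$ in $D$.
Its matchings correspond to the chain partitions of $D$, the unmatched vertices of $X$ being the last elements of the chains~\cite{Fu}.
No arc leaves $U(v)$.
So by Dilworth's theorem, the largest number of vertices of $U(v)$ that a matching can cover is $|U(v)|-w(D[U(v)])$.

Let $W_j$ be the union of the sets $U(v)$ over the vertices $v$ of depth $j$.
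These sets are pairwise disjoint, and so are their neighborhoods in the bipartite graph.
Also $X=W_0\supseteq W_1\supseteq\cdots$.
Start with the empty matching and let $j$ decrease to $0$.
At each step, use augmenting paths to enlarge the current matching to a maximum matching from $W_j$.
Augmentation never uncovers a vertex.
Hence the final matching covers as many vertices as possible of every $W_j$, and therefore of every $U(v)$.

A chain meets $U(v)$ if and only if its last element lies in $U(v)$.
Thus the corresponding partition has the stated property, and it has $t$ chains because $U(o)=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Each chain in $\CC$ contains exactly one vertex of $A$.
By Lemma~\ref{lem-leaves}, it suffices to find, for each $C\in\CC$, a path of $G$ starting at $o$ that contains $C$ and no further vertex of $A$.

Extend $C$ to a directed path $x_1\to\cdots\to x_m$ of $D$ with $x_1,x_m\in C$.
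This directed path contains only one vertex of $A$.
Put $S_0=oTf(x_1)$.
For $1\leq i<m$, let $S_i=s(x_i)Tf(x_{i+1})$ if $s(x_i)\leq f(x_{i+1})$.
Otherwise let $S_i$ be empty, and note that $x_ix_{i+1}\in E(G)$ by (D2).
Then
\[
Q=S_0\,x_1\,S_1\,x_2\cdots S_{m-1}\,x_m
\]
is a walk in $G$ starting at $o$, where $x_i$ is listed only once if it is the first vertex of $S_i$.

\begin{claim}\label{cl1}
No $S_i$ contains an early vertex.
\end{claim}

Suppose that $y\in V(S_i)$ is early.
Then $y\leq f(x_{i+1})<s(x_{i+1})$, and $s(x_i)\leq y$ if $i\geq1$.
By (\ref{eq-mono}), the vertices of our directed path in $U(y)$ are exactly $x_{i+1},\ldots,x_m$.
In $D_y$ we have $y\to x_{i+1}$ by (D1).
So $y$ can be added to the nonempty chain $C\cap U(y)$.
By Lemma~\ref{lem-chains}, $D_y$ is then covered by $w(D[U(y)])$ chains.
This means that $y$ was declared late, a contradiction.
The claim follows.

It remains to check that $Q$ is a path.
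For $i<j$ we have $f(x_{i+1})<s(x_{i+1})\leq s(x_j)$, so $S_i$ and $S_j$ are disjoint.
Suppose that $x_j\in V(S_i)$.
By Claim~\ref{cl1}, $x_j$ is late, that is, $x_j=s(x_j)$.
If $j>i$, then $x_j\geq s(x_{i+1})>f(x_{i+1})$, which is impossible.
If $j<i$, then $x_j=s(x_j)\leq s(x_{j+1})\leq s(x_i)\leq x_j$.
So equality holds throughout, and (\ref{eq-mono}) gives $x_j>x_{j+1}\geq s(x_{j+1})=x_j$, which is again impossible.
Hence $j=i$, and $x_i$ is the first vertex of $S_i$.
Thus $Q$ is a path.
By Claim~\ref{cl1}, it contains exactly one vertex of $A$.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{sec3}

\subsection{Line graphs}

A family of trails of a graph $H$ is {\it dominating} if every edge of $H$ has an end on one of the trails.
The following is a standard variant of a theorem of Harary and Nash-Williams~\cite{HN}.

\begin{lem}\label{lem-trails}
Let $H$ be a graph with at least one edge.
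If $H$ has a dominating family of $k$ trails, then $\pc(L(H))\leq k$.
Moreover, $\pp(L(H))$ is the least size of a dominating family of edge-disjoint trails of $H$.
\end{lem}

\begin{proof}
Given a dominating family, assign each edge lying on no trail to one occurrence of one of its ends on a trail.
Traverse each trail, listing its edges and inserting the assigned edges at their places.
The nonempty lists are paths covering $L(H)$, and they are disjoint if the trails are edge-disjoint.

Conversely, let $e_1\cdots e_m$ be a path of $L(H)$.
If $m=1$, take an end of $e_1$ as a trivial trail.
Otherwise let $z_i$ be the common end of $e_i$ and $e_{i+1}$.
Then $z_{i-1}$ and $z_i$ are equal or are the two ends of $e_i$.
So $z_1,\ldots,z_{m-1}$ trace a trail that meets every $e_i$ and uses no edge outside $\{e_1,\ldots,e_m\}$.
Applying this to each path of a path partition completes the proof.
\end{proof}

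For a tree $T$, let $T^\circ$ be obtained by deleting its leaves.
If $T$ is a star (including $K_2$), then $L(T)$ is complete.

\begin{lem}\label{lem-pc}
\begin{enumerate}
\item[{\upshape(i)}] If a tree $T$ with at least one edge is not a star and $T^\circ$ has $\lambda$ leaves, then $\pc(L(T))=\lceil\lambda/2\rceil$ and $\ell(L(T))\geq\lambda$.
\item[{\upshape(ii)}] Every connected graph $H$ with at least one edge has a spanning tree $T$ with $\pc(L(H))\leq\pc(L(T))$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) It is well known that a tree with $\lambda\geq2$ leaves is covered by $\lceil\lambda/2\rceil$ paths.
Paths covering $T^\circ$ dominate $T$, so $\pc(L(T))\leq\lceil\lambda/2\rceil$.
For each leaf $z$ of $T^\circ$, the pendant edges of $T$ at $z$ form a nonempty set of vertices of $L(T)$ with only one outside neighbor.
Every path meeting this set has an end in it, which gives the lower bound.
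Keeping just one vertex from each of these sets leaves a connected induced subgraph with at least $\lambda$ leaves.

(ii) Choose a spanning tree $T$ with the fewest leaves.
If $T$ is a path, then $\pc(L(H))=1$ by Lemma~\ref{lem-trails}.
Otherwise no edge of $H$ joins two leaves of $T$.
Indeed, we could add such an edge and delete an edge of the resulting cycle at a vertex of degree at least three, reducing the number of leaves.
So any paths covering $T^\circ$ dominate $H$.
The assertion follows from Lemma~\ref{lem-trails} and (i), the case of a star being immediate.
\end{proof}

For partitions we need a finer count.
In a rooted tree $T$, we classify the vertices from the bottom upwards.
Let $\sigma(v)$ be the number of sources in $T_v$, and call $v$ {\it odd} if $\sigma(v)$ is odd.
\begin{itemize}
\item A vertex with an odd child is {\it ordinary}.
\item A vertex with no odd child and at least one idle child is a {\it source}.
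\item A vertex with no odd child and no idle child is {\it idle}.
\end{itemize}
Thus childless vertices are idle, sources are odd, and idle vertices are not odd.
Let $\sigma(T)$ be the total number of sources.
A {\it marking} selects one idle child of each source, and the idle vertices not selected are called {\it free}.

\begin{lem}\label{lem-pp}
Let $T$ be a rooted tree with at least one edge.
For every marking, $T$ has $\lceil\sigma(T)/2\rceil$ edge-disjoint paths covering all vertices that are not free.
Moreover, $\pp(L(T))=\lceil\sigma(T)/2\rceil$.
\end{lem}

\begin{proof}
Let $F$ be the spanning forest of $T$ formed by the edges $vv^-$ for which $v$ is odd or selected.
Its isolated vertices are exactly the free vertices.
Its vertices of odd degree are the $\sigma(T)$ selected vertices, together with the root if $\sigma(T)$ is odd.
Hence $E(F)$ decomposes into $\lceil\sigma(T)/2\rceil$ paths, which proves the first assertion.
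No two idle vertices are adjacent in $T$, so these paths are dominating.

For the lower bound, consider a dominating family of $k$ edge-disjoint paths of $T$.
Call a vertex {\it visited} if it lies on one of them.
Let $e(v)$ count the ends of the paths in $T_v$, a trivial path counting twice.
If $v$ is not the root, then $e(v)$ is odd exactly when $vv^-$ lies on one of the paths.
We prove by induction that
\begin{align}
\mbox{$e(v)\geq\sigma(v)$, with strict inequality if $v$ is idle and visited.}\label{eq-ends}
\end{align}
Let $\Sigma$ be the sum of $\sigma(c)$ over the children $c$ of $v$.
By induction $e(v)\geq\Sigma$, which suffices if $v$ is ordinary, or idle and not visited.
Suppose that $v$ is visited and has no odd child.
Then a path ends at $v$, or a path uses an edge $vc$ with $c$ a child of $v$.
In the latter case $e(c)$ is odd and $\sigma(c)$ is even.
In both cases $e(v)>\Sigma$, as required.
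Finally, if $v$ is a source that is not visited, then its idle children are visited, and again $e(v)>\Sigma$.

This proves (\ref{eq-ends}), and at the root it gives $2k\geq\sigma(T)$.
Now apply Lemma~\ref{lem-trails}.
\end{proof}

\begin{lem}\label{lem-tree}
Every connected graph $H$ with at least one edge has a spanning tree $T$ with $\pp(L(H))\leq\pp(L(T))$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem-trails} and~\ref{lem-pp}, it suffices to find a rooted spanning tree and a marking whose free vertices are independent in $H$.

Take any rooted spanning tree, and list its vertices as $v_1,\ldots,v_k$ so that each precedes its parent.
We treat the vertices in this order, modifying the tree but keeping this property of the list.
When $v_i$ is reached, the earlier vertices have been classified, each earlier source has selected a child, and no two earlier free vertices are adjacent in $H$.

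If $v_i$ has an odd child, then it is ordinary and we do nothing.
Suppose that it has no odd child.
If no earlier free vertex is adjacent to $v_i$ in $H$, then $v_i$ has no idle child.
So $v_i$ is idle, and the free vertices remain independent.
Otherwise take an earlier free vertex $u\in N_H(v_i)$, make $v_i$ the parent of $u$, and select $u$.
Then $v_i$ is a source.
The moved subtree contains an even number of sources.
Moreover, if the former parent of $u$ is an earlier source, then it keeps its selected child.
Hence no earlier vertex changes its class or its parity, and the process can continue.
\end{proof}

\subsection{From line graphs to claw-free graphs}

The {\it local completion} of $G$ at a vertex $x$ is obtained by adding all missing edges inside $N_G(x)$.
We use the following known results on the closure of a claw-free graph.

\begin{thm}[Ryj\'a\v{c}ek~\cite{Ry}, Ishizuka~\cite{I}]\label{thm-closure}
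Let $G$ be claw-free, and repeatedly apply local completions at vertices whose neighborhoods induce connected noncomplete graphs, for as long as possible.
Then every graph obtained is claw-free, and the final graph ${\rm cl}(G)$ is a line graph~{\upshape\cite{Ry}}.
Moreover, $\pc({\rm cl}(G))=\pc(G)$ and $\pp({\rm cl}(G))=\pp(G)$~{\upshape\cite{I}}.
\end{thm}

Induced subgraphs of ${\rm cl}(G)$ need not be induced in $G$.
We trace them back one completion at a time, as is done for generalized nets by Brousek, Ryj\'a\v{c}ek and Favaron~\cite{BRF}.
Here the subgraph is allowed to change.

\begin{lem}\label{lem-lift}
Let $G'$ be the local completion of a claw-free graph $G$ at $x$, and let $B\in\LL$ be an induced subgraph of $G'$.
Then $G$ has an induced subgraph $B'\in\LL$ with $\pc(B')\geq\pc(B)$ and $\pp(B')\geq\pp(B)$.
\end{lem}

\begin{proof}
We may assume that $B$ is not complete and has an edge $uv\notin E(G)$.
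Then $u,v\in N_G(x)$.
Let $K$ be the vertex set of the block of $B$ containing $uv$.
Since $V(B)\cap N_G[x]$ is a clique of $B$, it is contained in $K$.
Let $C$ be the nonempty set of cutvertices of $B$ in $K$.
Each $c\in C$ has a neighbor $c'\in V(B)\setminus K$ whose only neighbor in $K$ is $c$.
As $c'\notin N_G[x]$, we have $cc'\in E(G)$ and $c\neq x$.

Suppose that there is a vertex $z\in K\setminus N_G[x]$, and let $c\in C$.
If $c\in N_G(x)$, then $\{c,x,z,c'\}$ induces a claw in $G$.
Otherwise $\{c,u,v,c'\}$ does.
Hence $K\subseteq N_G[x]$.

The graph $G[C]$ has no induced path of order three, because such a path with middle vertex $c$ would form a claw with $c'$.
It has no three independent vertices, because $C\subseteq N_G(x)$.
So $G[C]$ is a disjoint union of at most two complete graphs.
Every other block of $B$ contains at most one vertex of $N_G[x]$ and is therefore complete in $G$.
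It follows that
\[
B'=G[(V(B)\setminus K)\cup C\cup\{x\}]
\]
belongs to $\LL$.
In any path of $B'$, replace $x$ by the vertices of $K\setminus C$ in any order, simply omitting $x$ if $K=C$.
Since $K$ is a clique of $B$, the result is a path of $B$ or is empty.
This turns covers into covers and partitions into partitions, which proves both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Theorem~\ref{thm-closure}, ${\rm cl}(G)=L(H)$ for a connected graph $H$.
By Lemmas~\ref{lem-pc}(ii) and~\ref{lem-tree}, $H$ has spanning trees $T_1$ and $T_2$ with $\pc(G)\leq\pc(L(T_1))$ and $\pp(G)\leq\pp(L(T_2))$.
Both line graphs are induced subgraphs of ${\rm cl}(G)$.
Applying Lemma~\ref{lem-lift} to the local completions in reverse order yields $B_1$ and $B_2$.
If $B_1$ is complete, then $\pc(G)=1\leq\lceil\ell(G)/2\rceil$.
Otherwise Lemma~\ref{lem-pc}(i) gives $\pc(B_1)\leq\lceil\ell(B_1)/2\rceil\leq\lceil\ell(G)/2\rceil$.
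\end{proof}

\section{Proof of Theorem~\ref{main3}}\label{sec4}

Put $a=\max\{q,2\}-1$, $b=r-1$ and $m=a+b-1=n-3$, so that $1\leq a\leq b$.
The connected induced subgraphs of the line graph of a tree $T$ are the line graphs of its subtrees, and nonisomorphic trees have nonisomorphic line graphs.
Hence $L(T)$ is $\HH$-free if and only if $T^\circ$ has maximum degree at most $d+1$ and $T$ does not contain $S(2,q,r)$.

\subsection{The lower bounds}

For a tree $S$, let $S^+$ be obtained by attaching a new leaf to every vertex, and put $\tau(S)=\pp(L(S^+))$.
Root $S^+$ at a vertex of $S$.
Then no vertex of $S$ is idle.
For $v\in V(S)$, we call $\sigma(v)$, computed in $S^+$, the {\it value} of $v$.
If the children of $v$ in $S$ have values $k_1,\ldots,k_j$, where $j\geq0$, then $v$ has value
\[
\varphi(k_1,\ldots,k_j)=
\begin{cases}
k_1+\cdots+k_j+1 & \mbox{if all $k_i$ are even,}\\
k_1+\cdots+k_j & \mbox{otherwise.}
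\end{cases}
\]
By Lemma~\ref{lem-pp}, $\tau(S)$ is half the value of the root, rounded up, and $V(S)$ is covered by at most $\tau(S)$ edge-disjoint paths of $S$.
The function $\varphi$ does not decrease when an argument is increased or a positive argument is added.
Consequently $\tau(S')\leq\tau(S)$ for every subtree $S'$ of $S$.

Let $Y_i$ be the complete $d$-ary rooted tree of height $i$, and let $g_i$ be the value of its root.
Then $g_0=1$ and $g_{i+1}=\varphi(g_i,\ldots,g_i)$, with $d$ arguments.
So $g_i=d^i$ if $d$ is odd, and $g_i=d^i+d^{i-2}+\cdots$ if $d$ is even.
In particular $g_i<2d^i$, and $g_i$ is even exactly when $d$ is even and $i$ is odd.

Let $M_0=K_1$ and $M_1=K_2$, and obtain $M_{k+2}$ from $M_k$ by attaching leaves so that every old vertex has degree $d+1$.
The tree $M_k$ has diameter $k$, and it contains every tree of diameter at most $k$ and maximum degree at most $d+1$.
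Let $\lambda_k$ be its number of leaves, and put $\tau_k=\tau(M_k)$.
Rooting at a central vertex, we find that for $i\geq0$,
\begin{align}
\lambda_{2i+1}&=2d^i, & \tau_{2i+1}&=g_i,\label{eq-odd}\\
\lambda_{2i+2}&=(d+1)d^i, & \tau_{2i+2}&=
\begin{cases}
(d+1)g_i/2 & \mbox{if $d$ is odd,}\\
\lfloor(d+1)g_i/2\rfloor+1 & \mbox{if $d$ is even.}
\end{cases}\label{eq-even}
\end{align}

Put $g=g_{a-1}$.
Call the parameters {\it exceptional} if $a=b$ and $g$ is even, that is, if $p$ is even and $q=r$ is odd.
In that case $\tau_m=g$.
By (\ref{eq-odd}) and (\ref{eq-even}), Theorem~\ref{main3} says that
\begin{align}
R^{\pc}(\HH)-1=\lceil\lambda_m/2\rceil\quad\mbox{and}\quad
R^{\pp}(\HH)-1=
\begin{cases}
g+1 & \mbox{in the exceptional case,}\\
\tau_m & \mbox{otherwise.}
\end{cases}\label{eq-goal}
\end{align}

The tree $M_m^+$ has diameter $n-1$, whereas $S(2,q,r)$ has diameter $n$.
So $L(M_m^+)$ is $\HH$-free, with path cover number $\lceil\lambda_m/2\rceil$ and path partition number $\tau_m$.
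In the exceptional case, let $S$ consist of two copies of $Y_{a-1}$ and a new vertex joined to their roots.
At a vertex of degree at least three in $S$, only one incident edge can start a path of length $q$ in $S^+$.
So $L(S^+)$ is $\HH$-free, and $\tau(S)=\lceil(2g+1)/2\rceil=g+1$.
This proves the lower bounds in (\ref{eq-goal}).

\subsection{The upper bounds}

By Theorem~\ref{main2}, it suffices to consider an $\HH$-free graph $L(T)$, where $T$ is a tree that is not a star.
Let $S=T^\circ$, and let $\lambda$ be its number of leaves.
Then $\pc(L(T))=\lceil\lambda/2\rceil$ by Lemma~\ref{lem-pc}, and $\pp(L(T))\leq\tau(S)$ by Lemma~\ref{lem-trails}.
The tree $S$ has maximum degree at most $d+1$.
It does not contain $S(1,a,b)$, since each leg of such a subtree could be extended by one edge in $T$.

If $S$ has diameter at most $m$, then it is a subtree of $M_m$, and so $\lambda\leq\lambda_m$ and $\tau(S)\leq\tau_m$.
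Thus we may assume that its diameter is at least $a+b$.

A {\it branch} at $v$ is a component of $S-v$, and its {\it length} is the largest distance from $v$ to one of its vertices.
Call $v$ {\it heavy} if it has at least three branches, two of which have length at least $a$.
Let $g'$ be the least odd integer with $g'\geq g$.
Since $\varphi(g')=g'$, induction on the height gives the following.

\begin{claim}\label{cl2}
Suppose that every vertex of a rooted tree has at most $d$ children, and that the subtree below each vertex with at least two children has height at most $a-1$.
Then the root has value at most $g'$, and at most $d^{a-1}$ vertices are childless.
\end{claim}

\medskip\noindent
{\bf Case 1:} $S$ has no heavy vertex.

Root $S$ at a vertex of a longest path that has distance at least $a$ from both of its ends.
The root has degree two.
At every other vertex, the branch containing the root has length at least $a$.
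So Claim~\ref{cl2} applies to both subtrees below the root.
Hence $\lambda\leq2d^{a-1}=\lambda_{2a-1}\leq\lambda_m$ and $\tau(S)\leq g'$.
If $g$ is odd, then $g'=\tau_{2a-1}\leq\tau_m$.
If $g$ is even and $b>a$, then $g'=g+1\leq\tau_{2a}\leq\tau_m$.
Otherwise we are in the exceptional case, where $g'=g+1$ is the required bound.

\medskip\noindent
{\bf Case 2:} $S$ has a heavy vertex.

Since $S$ does not contain $S(1,a,b)$, every heavy vertex has eccentricity at most $b-1$.
The eccentricity of a vertex of a tree equals half the diameter plus its distance from the midpoint of a longest path, where the midpoint may be the middle of an edge.
So every heavy vertex is within distance $b-1-(a+b)/2$ of this midpoint.
Put $k=b-a$.
Then $k\geq2$, and the smallest subtree $K$ containing all heavy vertices has diameter at most $k-2$.

Root $S$ at a heavy vertex.
At every other vertex, the branch containing the root has length at least $a$.
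So Claim~\ref{cl2} applies to each component of $S-V(K)$.
Embed $K$ in $M_{k-2}$, and extend this to an embedding in $M_k$ of $K$ together with the roots of these components.
There are at most $\lambda_k$ components, and hence $\lambda\leq\lambda_kd^{a-1}=\lambda_{m-1}\leq\lambda_m$.

Let $N$ be obtained from $M_k$ by identifying each leaf with the root of its own copy of a rooted tree whose root has value $g'$.
For this tree we take $Y_{a-1}$ if $g$ is odd, and $Y_{a-1}$ with a new root above it if $g$ is even.
Give $N$ the root inherited from $S$.
Every vertex of $M_k$ has value at least $g'$ in $N$.
So Claim~\ref{cl2} and the monotonicity of $\varphi$ give $\tau(S)\leq\tau(N)$.
If $g$ is odd, then $N=M_{m-1}$, and we are done.

Suppose that $g$ is even, so that $d$ and $a$ are even.
Increasing the value of every leaf of $M_k$ by $g$ changes no parity, and hence $\tau(N)=\tau_k+\lambda_kg/2$.
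Also $g_{i+a}=g_i+d^{i+1}g$ for all $i\geq0$, and $m=(k-1)+2a$.
So (\ref{eq-odd}) and (\ref{eq-even}) give $\tau_m=\tau_{k-1}+d\lambda_{k-1}g/2$.
As $g\geq2$ and $\tau_k\geq\tau_{k-1}$, the inequality $\tau(N)\leq\tau_m$ follows once we show that
\[
\tau_k-\tau_{k-1}\leq d\lambda_{k-1}-\lambda_k.
\]
If $k=2i+2$, the left side is $\lfloor(d-1)g_i/2\rfloor+1$ and the right side is $(d-1)d^i$.
If $k=2i+3$, the left side is at most $\lceil(d-1)g_i/2\rceil$, because $g_{i+1}\leq dg_i+1$, and the right side is $(d-1)d^{i+1}$.
In both cases the inequality follows from $g_i<2d^i$.

This proves (\ref{eq-goal}) and completes the proof of Theorem~\ref{main3}.\qed

\begin{thebibliography}{99}

\bibitem{BRF}
J.~Brousek, Z.~Ryj\'a\v{c}ek and O.~Favaron,
Forbidden subgraphs, hamiltonicity and closure in claw-free graphs,
Discrete Math. {\bf 196} (1999), 29--50.

\bibitem{CF}
S.~Chiba and M.~Furuya,
Ramsey-type results for path covers and path partitions,
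arXiv:2111.00141 (2021).

\bibitem{D}
R.~Diestel,
``Graph Theory'' (5th edition), Graduate Texts in Mathematics {\bf 173},
Springer, Berlin (2017).

\bibitem{Di}
R.P.~Dilworth,
A decomposition theorem for partially ordered sets,
Ann. of Math. {\bf 51} (1950), 161--166.

\bibitem{DGJ}
D.~Duffus, R.J.~Gould and M.S.~Jacobson,
Forbidden subgraphs and the hamiltonian theme,
The Theory and Applications of Graphs, pp. 297--316, Wiley, New York (1981).

\bibitem{Fu}
D.R.~Fulkerson,
Note on Dilworth's decomposition theorem for partially ordered sets,
Proc. Amer. Math. Soc. {\bf 7} (1956), 701--702.

\bibitem{GM}
T.~Gallai and A.N.~Milgram,
Verallgemeinerung eines graphentheoretischen Satzes von R\'edei,
Acta Sci. Math. {\bf 21} (1960), 181--186.

\bibitem{HN}
F.~Harary and C.St.J.A.~Nash-Williams,
On eulerian and hamiltonian graphs and line graphs,
Canad. Math. Bull. {\bf 8} (1965), 701--709.

\bibitem{I}
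S.~Ishizuka,
Closure, path-factors and path coverings in claw-free graphs,
Ars Combin. {\bf 50} (1998), 115--128.

\bibitem{Ry}
Z.~Ryj\'a\v{c}ek,
On a closure concept in claw-free graphs,
J. Combin. Theory Ser. B {\bf 70} (1997), 217--224.

\bibitem{Lin}
Proof of Linial's conjectures on path partitions and colourings of digraphs,
arXiv:2612.28170 (2026).

\end{thebibliography}
\end{document}
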